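\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\tT}{\mathcal{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dG}{\mathbf{G}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{const}[subsubsection]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\title{A ladder theorem for relatively categorical covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C40, 03C35, 03C45}

\begin{document}

\begin{abstract}
  Suppose that the models of a countable theory are determined by their
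  reducts to a base theory. We prove that every sort is then analysable in
  the base, and embeds in a finite tower of generalised imaginary sorts
  attached to groupoids definable in the base. The base theory is arbitrary.
  Uniqueness of models up to cardinality \(\aleph_1\) suffices, and
  uniqueness over countable models of the base does not.
\end{abstract}

\maketitle

\section{Introduction}
Zil'ber's \emph{ladder theorem} (\cite{zilber}) assembles an uncountably
categorical structure from a strongly minimal set in finitely many steps.
Each step adds a family of internal sets, controlled by definable binding
groups. Internality itself is now understood without any stability
assumption: by Hrushovski's work~\cite{GGII}, the internal covers of an
arbitrary theory \(\tT\) are described by groupoids definable in \(\tT\).
The usual way of \emph{finding} internal sets, however, is through canonical
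bases (as in~\cite{unidim}), and it needs a good theory of forking.

The sort attached to a definable groupoid resembles an imaginary sort in
that each model of \(\tT\) determines it up to isomorphism. Hrushovski
therefore calls it a \emph{generalised imaginary} sort.
Kamensky~\cite{kamensky} takes such sorts as the input to a second round of
internality, arrives at definable \(2\)-groupoids, and asks how the result
compares with analysability. This raises the question of where the process
ends: what are \emph{all} the sorts that a theory determines up to
isomorphism?

The question is older than the groupoids. An expansion \(\tT^*\) of \(\tT\)
by new sorts is \emph{relatively categorical} if every isomorphism between
the \(\tT\)-parts of two models of \(\tT^*\) extends to the models.
Gaifman~\cite{gaifman} introduced this as the notion of implicit
definability that allows new sorts, and looked for a counterpart of Beth's
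theorem. He found one in two cases (see~\cite{remarks} for proofs and
history). If the models have no non-trivial automorphisms over their
\(\tT\)-parts, the new sorts are imaginary. If they have few automorphisms,
the new sorts are internal; this case is studied further in~\cite{mirabi}.
In general, it was known that the new sorts are \emph{co-analysable} in the
sense of Herwig, Hrushovski and Macpherson~\cite{hhm}. This property is
equivalent to the absence of Vaughtian pairs. It provides fibrations that
depend on arbitrary parameters, and which need not be preserved by
automorphisms. Pillay~\cite[\S2]{remarks} asks for a strengthening of
co-analysability that accounts for relative categoricity.

Our main result, Theorem~\ref{thm:main}, is that the ladder exists over
every base theory:
\begin{quote}\itshape
  If a countable theory \(\tT^*\) is relatively categorical over \(\tT\),
  then it is analysable in \(\tT\). Each of its sorts embeds, without
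  parameters, in a finite tower of generalised imaginary sorts, all of whose
  groupoids are definable in \(\tT\).
\end{quote}
Conversely, every such tower is relatively categorical. Hence, at the level
of sorts, iterating Hrushovski's construction finitely many times gives
everything that can be defined implicitly. (The theory \(\tT^*\) may have
more relations on these sorts than the tower does.) The analysability of an
uncountably categorical theory is the special case where the base is a
strongly minimal set.

The proof is in ZFC, and uses only models of cardinality at most
\(\aleph_1\). For these models we obtain an equivalence: they are unique over
their \(\tT\)-parts if and only if \(\tT^*\) is analysable and its binding
groups, including those over models, are definable. The cardinal
\(\aleph_1\) is needed: a cover built from the tree of \(SL_2\) is
co-analysable, is unique over each countable model of the base, and is not
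analysable (Example~\ref{ex:tree}). If the definable groups of \(\tT\)
satisfy the descending chain condition, as for o-minimal expansions of real
closed fields, analysability is exactly the strengthening that Pillay asks
for, and categoricity passes from \(\aleph_0\) and \(\aleph_1\) to all
cardinals (Corollary~\ref{cor:dcc}). For a general base this transfer is
false by~\cite{hart}, and we do not characterise categoricity in larger
cardinals.

The argument has two parts. First, we show that types over the union of a
model and the base are isolated. Types over such sets have been studied
since~\cite{PS} and~\cite{shelah} (see also~\cite{SU}), where their good
behaviour is derived from categoricity with the help of set-theoretic
hypotheses or forcing extensions. Our proof combines a count of types in an
Ehrenfeucht--Mostowski model, as in~\cite{keisler}, with a support argument
of the kind used for empty inverse limits in~\cite{higman}.

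The second part replaces canonical bases. Call two elements \emph{twins} if
they have the same type over the base together with some model. This is a
relative form of being at Lascar distance at most one. We define an ordinal
rank, modelled on the \(D\)-rank of simple theories, for which the
parameters that tell a pair of twins apart form a small set. Using it, we
find a single model that witnesses all the twins of a given element. It
follows that twinship is a definable equivalence relation on each type over
the base. Its quotient is the first step of the ladder.

\subsection{Structure of the paper}
Section~\ref{sec:review} recalls what we need about types over the base,
internal sets and groupoid sorts. Section~\ref{sec:main} proves the isolation
result, develops the rank, and deduces Theorem~\ref{thm:main}. It ends with
consequences, examples and questions.

\subsection{Conventions and terminology}
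Theories are complete, many-sorted and countable, and we pass to imaginary
sorts in both \(\tT\) and \(\tT^*\). Finite tuples are treated as elements.
We assume that some sort of \(\tT\) has two elements.

We call \(\tT^*\) a \emph{cover} of \(\tT\) if it induces no new
\(\emptyset\)-definable relations on the sorts of \(\tT\), and these sorts
are stably embedded. It is \emph{relatively categorical up to \(\kappa\)} if
every isomorphism between the \(\tT\)-parts of two models of cardinality at
most \(\kappa\) extends to an isomorphism of the models. For
\(\kappa=\aleph_0\) this already implies that \(\tT^*\) is a cover
(\cite[\S12.5]{hodges}, \cite[\S1]{remarks}), so we assume throughout that
it is one.

We work in a sufficiently saturated and strongly homogeneous model \(\UU\) of
\(\tT^*\), whose \(\tT\)-part is denoted by \(P\). Models are small
elementary submodels of \(\UU\), and \(P(M)=M\cap P\). ``Definable'' allows
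parameters. A \emph{\(P\)-function} is an \(\emptyset\)-definable function
with values in a sort of \(\tT\).

\section{A review of internality}\label{sec:review}

\subsection{Types over the base}
For a small set \(A\), write \(z\sim_Az'\) if \(z\) and \(z'\) have the same
type over \(P\cup A\), and let \([z]_A\) be the class of \(z\). By stable
embeddedness, the canonical parameter of a subset \(\phi(c,P)\) of \(P\) is a
\(P\)-function of \(c\). Hence
\[
  z\sim_Az'\iff g(a,z)=g(a,z')\text{ for all \(P\)-functions \(g\) and all
  tuples \(a\) from \(A\)}.
\]
In particular, \([z]_A\) is the set of realisations of the type of \(z\) over
\(A\cup(\dcl(Az)\cap P)\). If \([z]_A\) is definable, then by compactness it
has the form \(\{x:g(a,x)=g(a,z)\}\) for a single \(g\) and \(a\). If \(M\)
is a model containing \(A\) and \(z\), then \([z]_A\) is definable exactly
when \(\tp(z/A\cup P(M))\) is isolated.

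\begin{lemma}\label{lem:basic}\leavevmode
  \begin{enumerate}
    \item If \(u\sim_Av\), then for every \(e\) there is \(e'\) with
      \(ue\sim_Ave'\).
    \item The class \([bc]_A\) is definable if and only if \([b]_A\) and
      \([c]_{Ab}\) are.
    \item If \(h\) is an elementary map on a model \(M\), and \(k\) is an
      elementary map on a subset of \(P\) extending \(h|P(M)\), then
      \(h\cup k\) is elementary.
    \item If \(A\) and \(N\prec P\) are countable and
      \(\dcl(A)\cap P\subseteq N\), then \(A\) is contained in a countable
      model \(M\) with \(P(M)=N\). We may also require \(M\) to omit a given
      non-isolated type over \(A\cup N\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), take an automorphism over \(A\cup(\dcl(Aue)\cap P)\) that sends
  \(u\) to \(v\). In (2), \([b]_A\) is a projection of \([bc]_A\) by (1), and
  \([c]_{Ab}\) is a fibre. Conversely, if \([c]_{Ab}\) is a fibre of
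  \(g(a,b,-)\), then by (1) the class \([bc]_A\) consists of those \(b'c'\)
  with \(b'\in[b]_A\) and \(g(a,b',c')=g(a,b,c)\). Part (3) holds since
  \(M\)-definable subsets of \(P\) have their canonical parameters in
  \(P(M)\). In (4), every non-empty subset of \(P\) definable over
  \(A\cup N\) is definable over \(N\), so meets \(N\), and the omitting types
  theorem applies.
\end{proof}

\begin{defn}
  The cover \(\tT^*\) is \emph{atomic} if \([z]_\emptyset\) is definable for
  all \(z\). It is \emph{tight} if, in addition, \([z]_M\) is definable for
  all \(z\) and all countable models \(M\).
\end{defn}

In an atomic cover, \([z]_b\) is definable for every finite \(b\). By
Lemma~\ref{lem:basic}(4) and the uniqueness of countable atomic models, a
cover is atomic if and only if it is relatively categorical up to
\(\aleph_0\). This is due to Pillay~\cite{pillay}.

\subsection{Internal sets and binding groups}
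A definable set \(Y\) is \emph{internal} if \(Y\subseteq\dcl(P\cup A)\) for
some small \(A\). Equivalently, there is a definable bijection \(w\) from
\(Y\) onto a subset of \(P\). We call \(w\) a \emph{chart}, and identify it
with its canonical parameter.

Suppose that \(Y\) is defined over \(A\). Then all elements of \([w]_A\) are
charts on \(Y\) with the same range. If \(w_1,w_2,w_3\) are charts on \(Y\),
then
\begin{equation}\label{eq:charts}
  w_1\sim_Aw_2\implies w_3w_1^{-1}w_2\in[w_3]_A.
\end{equation}
Indeed, choose \(w_4\) with \((w_1,w_3)\sim_A(w_2,w_4)\). The maps
\(w_3w_1^{-1}\) and \(w_4w_2^{-1}\) go between subsets of \(P\), so they are
equal. It follows that
\[
  H(w/A)=\{w'w^{-1}:w'\in[w]_A\}
\]
is a group of permutations of the range of \(w\). It is the \emph{binding
group} of \(Y\) over \(A\), read in the chart \(w\). It is definable exactly
when \([w]_A\) is, and it is then a definable group of \(\tT\).

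\begin{defn}
  An \emph{analysis} of \(z\) is a sequence \(b_0,\dots,b_r\) in \(\dcl(z)\),
  with \(b_0\in P\) and \(z\in\dcl(b_r)\), such that for \(1\le i\le r\) we
  have \(b_{i-1}\in\dcl(b_i)\), and \(b_i\) lies in an internal set defined
  over \(b_{i-1}\). The cover is \emph{analysable} if every element has an
  analysis.
\end{defn}

We say that \emph{the binding groups over \(A\) are definable} if
\(H(w/Ab)\) is definable whenever \(b\) is finite and \(w\) is a chart on a
\(b\)-definable set.

\begin{lemma}\label{lem:groups}
  Let \(\tT^*\) be analysable and let \(A\) be small. The binding groups over
  \(A\) are definable if and only if \([z]_A\) is definable for all \(z\).
\end{lemma}
\begin{proof}
  If all classes over \(A\) are definable, so is \([w]_{Ab}\), by
  Lemma~\ref{lem:basic}(2). Conversely, let \(b_0,\dots,b_r\) be an analysis
  of \(z\). Let \(w\) be a chart on a \(b_{i-1}\)-definable set containing
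  \(b_i\), and put \(v=w(b_i)\). By Lemma~\ref{lem:basic}(1),
  \[
    [b_i]_{Ab_{i-1}}=\{w'^{-1}(v):w'\in[w]_{Ab_{i-1}}\},
  \]
  which is definable. Since \([b_0]_A=\{b_0\}\), the result follows from
  Lemma~\ref{lem:basic}(2) by induction on \(i\).
\end{proof}

\subsection{Towers of groupoid sorts}
By a \emph{concrete groupoid} we mean a non-empty connected groupoid \(\dG\)
in which each object \(o\) carries a non-empty set \(V_o\), and the morphisms
in \(\dG(o,o')\) are bijections \(V_o\to V_{o'}\), composed as maps. A
\emph{\(\dG\)-atlas} on a set \(Y\) assigns to each object \(o\) a non-empty
set \(C_o\) of bijections \(Y\to V_o\), such that
\(C_{o'}=\dG(o,o')\circ w\) for all \(o,o'\) and \(w\in C_o\). In other
words, it makes \(Y\) one more object of \(\dG\).

\begin{const}\label{con:tower}
  Let \(S_0\) be an \(\emptyset\)-definable set of \(\tT\). For
  \(1\le i\le r\), let \(\dG^i=(\dG^i_p)_{p\in S_0}\) be a family of concrete
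  groupoids, \(\emptyset\)-definable in \(\tT\). The \emph{groupoid tower}
  \(\tT[\dG^1,\dots,\dG^r]\) expands \(\tT\) by sorts and maps
  \[
    S_r\to S_{r-1}\to\dots\to S_1\to S_0,
  \]
  and by sorts whose elements are the members of atlases. Its axioms say that
  for \(s\in S_{i-1}\) with image \(p\in S_0\), the fibre of \(S_i\) over
  \(s\) carries a \(\dG^i_p\)-atlas.
\end{const}

Each step is the cover attached to a definable groupoid
in~\cite[\S3]{GGII}; see also~\cite{HM} and~\cite{wang}. A groupoid tower is
relatively categorical. Indeed, given two models and an isomorphism between
their parts up to level \(i-1\), choose members \(w,w'\) of the atlases at
the same object on each pair of corresponding fibres, and map one fibre to
the other by \(w'^{-1}w\).

\section{The ladder}\label{sec:main}

\subsection{Isolation over models}
Our first goal is to show that categoricity up to \(\aleph_1\) implies
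tightness. We begin by placing a failure of tightness inside an
Ehrenfeucht--Mostowski model.

Let \(E\) be a functor from linear orders and their embeddings to models of
\(\tT^*\) and elementary embeddings. For \(j\in J\), we say that
\(x\in E(J)\) \emph{involves} \(j\) if \(x\notin E(J'\setminus\{j\})\) for
every order \(J'\supseteq J\).

\begin{lemma}\label{lem:em}
  Suppose that \([z]_M\) is not definable, where \(M\) is a countable model.
  Then there is a functor \(E\) as above with the following properties.
  \begin{enumerate}
    \item \(E(J)\) is the union of the \(E(J_0)\) for finite
      \(J_0\subseteq J\), and these are countable.
    \item If \(J_0\) is countable and \(j\) lies above \(J_0\), some element
      of \(E(J_0\cup\{j\})\) has a non-definable class over \(E(J_0)\).
    \item If \(j\in J\), every infinite set definable over \(E(J)\) has a
      point in \(E(J)\) that involves \(j\).
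  \end{enumerate}
\end{lemma}
\begin{proof}
  We use iterated ultrapowers (\cite[\S6.5]{CK}). Fix a countable model
  \(M^+\supseteq M\cup\{z\}\), a non-principal ultrafilter \(U\) on \(\w\),
  and an elementary embedding \(r:M^+\to M^\w/U\) over \(M\). Let
  \(\mathfrak N\) be a countable elementary submodel of a large \(H(\chi)\)
  containing these data. For a structure \(D\in\mathfrak N\) and a linear
  order \(I\), let \(D^I\) consist of the expressions \(t(i_1,\dots,i_k)\),
  where \(i_1<\dots<i_k\) are in \(I\) and \(t\in\mathfrak N\) maps \(\w^k\)
  to a sort of \(D\). A formula \(\phi\) holds of \(t(\bar\imath)\) if
  \[
    (\forall^Un_1)\cdots(\forall^Un_k)\quad D\models\phi(t(\bar n)),
  \]
  and equal expressions are identified. By {\L}o\'s's theorem,
  \(I\mapsto D^I\) is a functor to elementary extensions of \(D\).

  Let \(\w^*=\{\dots<-1<0\}\), and put \(E(J)=M^{\w^*\times J}\), with the
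  lexicographic order. Then (1) is clear.

  For (2), let \(I=\w^*\times J_0\). The pair \(((M^+)^I,M^I)\) is an
  elementary extension of \((M^+,M)\). We claim that \([z]_{M^I}\) is not
  definable. Otherwise it equals \(X_{a^*}\) for some \(a^*\in M^I\), where
  \(X_a=\{x:g(a,x)=g(a,z)\}\) and \(g\) is a \(P\)-function. Then
  \(X_{a^*}\) is the smallest of the sets \(X_a\) with \(a\in M^I\). By
  elementarity of the pair, some \(a\in M\) also gives the smallest such set.
  Hence \([z]_M=X_a\), a contradiction. Now \(r\) induces an elementary
  embedding of \((M^+)^I\) over \(M^I=E(J_0)\) into \(M^{I\cup\{(0,j)\}}\),
  which is contained in \(E(J_0\cup\{j\})\). The image of \(z\) is as
  required.

  For (3), let the set be defined by \(\psi(x,t(\bar\imath))\). Choose
  \(\kappa=(-l,j)\) below all of \(\bar\imath\). Let \(u(n,\bar n)\) be the
  \(n\)-th element of \(\psi(M,t(\bar n))\), when it exists, in an
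  enumeration of \(M\) belonging to \(\mathfrak N\). For each \(n\), it
  exists for almost all \(\bar n\). So \(x=u(\kappa,\bar\imath)\) lies in the
  set, and \(u(\kappa',\bar\imath)\ne x\) for any other index \(\kappa'\)
  below \(\bar\imath\). Suppose \(x\in E(J'\setminus\{j\})\). Add to
  \(\w^*\times J'\) a new index \(\kappa'\) immediately after \(\kappa\). The
  embedding that sends \(\kappa\) to \(\kappa'\) and fixes all other indices
  then fixes \(x\), a contradiction.
\end{proof}

\begin{prop}\label{prp:tight}
  A cover is relatively categorical up to \(\aleph_1\) if and only if it is
  tight.
\end{prop}
\begin{proof}
  Assume tightness, and let \(M,M'\) have cardinality at most \(\aleph_1\)
  and the same \(\tT\)-part. Write them as unions of continuous chains of
  countable models with \(P(M_\alpha)=P(M'_\alpha)=N_\alpha\). The models
  \(M_0\) and \(M'_0\) are isomorphic over \(N_0\) by atomicity. The union of
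  an isomorphism \(M_\alpha\to M'_\alpha\) over \(N_\alpha\) with the
  identity of \(N_{\alpha+1}\) is elementary, by Lemma~\ref{lem:basic}(3). It
  extends to an isomorphism \(M_{\alpha+1}\to M'_{\alpha+1}\), since these
  models are countable and atomic over its domain and range. Taking unions at
  limit stages, we obtain an isomorphism \(M\to M'\).

  Conversely, assume categoricity up to \(\aleph_1\). Then the cover is
  atomic. Also, no countable model has a proper countable extension with the
  same \(\tT\)-part \(N\). Otherwise every countable model over \(N\) would
  have one, and a chain of length \(\w_1\) would give a model of cardinality
  \(\aleph_1\) over \(N\).

  Suppose that the cover is not tight, and let \(E\) be as in
  Lemma~\ref{lem:em}. For \(1\le\alpha\le\w_1\) put
  \(M_\alpha=E(\alpha\times\QQ)\) and \(N_\alpha=P(M_\alpha)\). We call
  \(\{\alpha\}\times\QQ\) the \emph{\(\alpha\)-th block}. Let
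  \(B=M_1\cup N_2\). If the isolated types over \(B\) were dense, there would
  be an atomic model over \(B\) inside \(M_2\). By the previous paragraph it
  would be all of \(M_2\), contrary to Lemma~\ref{lem:em}(2). So some
  consistent formula \(\theta_0(x)\) over \(B\) has no isolated completion.

  Say that a formula is \emph{bounded over} a model \(K\) if every
  \(K\)-definable function into \(P\) takes finitely many values on its
  solutions. In each of the two cases below, we build a continuous chain
  \((M'_\alpha)_{1\le\alpha<\w_1}\) of countable models, with \(M'_1=M_1\)
  and \(P(M'_\alpha)=N_\alpha\). At stage \(\alpha\) we choose \(c_\alpha\)
  such that
  \begin{equation}\label{eq:complete}
    \dcl(M'_\alpha c_\alpha)\cap P\subseteq N_{\alpha+1},
  \end{equation}
  and Lemma~\ref{lem:basic}(4) provides
  \(M'_{\alpha+1}\supseteq M'_\alpha\cup\{c_\alpha\}\). By categoricity,
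  there is an isomorphism \(F\) from the union of the chain onto
  \(M_{\w_1}\) that fixes \(N_{\w_1}\). We show that this is impossible.

  \smallskip\noindent
  \emph{Case 1: no consistent formula over \(B\) that implies \(\theta_0\) is
  bounded over \(M_1\).} Let \(\theta\) be such a formula. If \(g\) is an
  \(M_1\)-definable function into \(P\), then \(\theta\wedge g(x)=p\) is
  consistent for some \(p\in N_2\). If \(j\) is in block \(1\), we can choose
  \(g\) with infinite image on \(\theta\), and then \(p\) involving \(j\), by
  Lemma~\ref{lem:em}(3). Meeting these countably many requirements in turn,
  we obtain a type \(q=\tp(c/B)\) such that \(\dcl(M_1c)\cap P\) is contained
  in \(N_2\), and has an element involving \(j\) for each \(j\) in block
  \(1\).

  At stage \(\alpha\), take an isomorphism
  \(2\times\QQ\to(\alpha+1)\times\QQ\) that sends block \(1\) onto block
  \(\alpha\). It induces an isomorphism \(N_2\to N_{\alpha+1}\) taking
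  \(N_1\) onto \(N_\alpha\). Its restriction to \(N_1\) extends to an
  isomorphism \(M_1\to M'_\alpha\), and the union of the two maps is
  elementary. Let \(c_\alpha\) realise the image of \(q\).
  Then~\eqref{eq:complete} holds.

  Choose \(\alpha\) with \(F(M'_\alpha)=M_\alpha\), and a finite \(J_0\) with
  \(F(c_\alpha)\in E(J_0)\). Since \(F\) fixes the \(\tT\)-part,
  \[
    \dcl(M'_\alpha c_\alpha)\cap P\subseteq E((\alpha\times\QQ)\cup J_0).
  \]
  But for each \(j\) in block \(\alpha\), the left side has an element
  involving \(j\). Taking \(j\notin J_0\) gives a contradiction.

  \smallskip\noindent
  \emph{Case 2: some consistent \(\theta(x,a,d)\) implying \(\theta_0\) is
  bounded over \(M_1\), where \(a\in M_1\) and \(d\in N_2\).} The completions
  of \(\theta\) over \(B\) form a compact space without isolated points, so
  we can choose distinct completions \(q_\alpha\), \(1\le\alpha<\w_1\). Let
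  \(e_\alpha:M_2\to M_{\alpha+1}\) be induced by the map that fixes block
  \(0\) and sends \((1,s)\) to \((\alpha,s)\). Let \(c_\alpha\) realise
  \(e_\alpha(q_\alpha)\).

  We claim that \(\theta(x,a,e_\alpha d)\) is bounded over \(M'_\alpha\). Let
  \(g\) be a \(P\)-function and \(a'\in M'_\alpha\). The class \([a']_a\) is
  definable over \(N_\alpha\cup\{a\}\), so it has a point
  \(a''\in M_\alpha\). By density of the order, some finite partial
  automorphism of \((\alpha+1)\times\QQ\) fixes the indices needed for \(a\)
  and \(e_\alpha d\), and moves those needed for \(a''\) into block \(0\). It
  sends \(a''\) to some \(a'''\in M_1\). The elements \(a'\), \(a''\) and
  \(a'''\) have the same type over \(a,e_\alpha d\), and \(g(a''',-)\) has
  finite image on \(\theta(x,a,e_\alpha d)\). This proves the claim. Each
  finite image is definable over \(M'_\alpha\cup N_{\alpha+1}\), hence over
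  \(N_{\alpha+1}\), so it is contained in \(N_{\alpha+1}\).
  Thus~\eqref{eq:complete} holds.

  Choose \(\gamma<\w_1\) with \(F(M_1)\subseteq M_\gamma\). For
  \(\alpha\ge\gamma\), write \(F(c_\alpha)\) as a term in finitely many
  indices \((\xi_k,s_k)\in\w_1\times\QQ\). Record the term, the rationals
  \(s_k\), the values of those \(\xi_k\) that are below \(\gamma\), and the
  order relations among \(\alpha\) and the \(\xi_k\). There are countably many
  possible records, so two distinct ordinals \(\alpha,\beta\) share one. Some
  partial automorphism of \(\w_1\times\QQ\) then fixes \(\gamma\times\QQ\),
  sends \((\alpha,s)\) to \((\beta,s)\) for all \(s\), and takes
  \(F(c_\alpha)\) to \(F(c_\beta)\). Hence, for \(m\in M_1\) and
  \(n\in N_2\),
  \begin{multline*}
    \phi(x,m,n)\in q_\alpha\iff{}\models\phi(Fc_\alpha,Fm,e_\alpha n)\\
    \iff{}\models\phi(Fc_\beta,Fm,e_\beta n)\iff\phi(x,m,n)\in q_\beta.
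  \end{multline*}
  This contradicts \(q_\alpha\ne q_\beta\).
\end{proof}

\subsection{A rank}\label{ss:rank}
In this subsection and the next, \(\tT^*\) is tight and all models are
countable. Tightness gives the following chain condition.

\begin{lemma}\label{lem:chain}
  If \(M_0\subseteq M_1\subseteq\cdots\) are models, the sequence
  \([e]_{M_i}\) is eventually constant for every \(e\).
\end{lemma}
\begin{proof}
  The class of \(e\) over the union is definable, so it equals the class over
  a finite subset of the union.
\end{proof}

\begin{lemma}\label{lem:heir}
  Let \(M\subseteq M'\) be models, and \(u\sim_Mv\). There is an automorphism
  \(\sigma\) over \(M\) such that \(\sigma u\sim_{M'}\sigma v\), or
  equivalently \(u\sim_{\sigma^{-1}M'}v\).
\end{lemma}
\begin{proof}
  Let \(\tp(\sigma u,\sigma v/M')\) be an heir of \(\tp(u,v/M)\). If
  \(g(e,\sigma u)\ne g(e,\sigma v)\) for some \(e\in M'\), the same holds for
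  some \(e\in M\), which is impossible.
\end{proof}

For a \(P\)-function \(g\), let
\[
  D_g(u,v)=\{e:g(e,u)\ne g(e,v)\}
\]
be the set of parameters with which \(g\) tells \(u\) and \(v\) apart.

\begin{defn}
  For a definable set \(S\), we put \(\rho(S)\ge0\) if \(S\) is non-empty, and
  \(\rho(\emptyset)=-1\). We put \(\rho(S)\ge\alpha+1\) if there are a model
  \(M\) over which \(S\) is defined, elements \(u\sim_Mv\), and a
  \(P\)-function \(g\), such that \(\rho(S\cap D_g(u,v))\ge\alpha\). For a
  limit ordinal \(\delta\), we put \(\rho(S)\ge\delta\) if
  \(\rho(S)\ge\alpha\) for all \(\alpha<\delta\).
\end{defn}

This rank ignores the complexity of the base: all non-empty internal sets
have rank \(0\).

\begin{prop}\label{prp:rank}
  The rank \(\rho\) is invariant under automorphisms, and
  \(\rho(S\cup S')=\max(\rho(S),\rho(S'))\). Every non-empty definable set has
  an ordinal rank. If such a set \(S\) is defined over \(M\) and
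  \(u\sim_Mv\), then \(\rho(S\cap D_g(u,v))<\rho(S)\).
\end{prop}
\begin{proof}
  Invariance is clear. By invariance and Lemma~\ref{lem:heir}, the model
  \(M\) witnessing \(\rho(S)\ge\alpha+1\) can be chosen to contain any given
  countable set. Choosing it to contain the parameters of all the sets
  involved, we see by induction on \(\alpha\) that \(\rho\) is monotone, and
  that \(\rho(S\cup S')\ge\alpha\) implies \(\rho(S)\ge\alpha\) or
  \(\rho(S')\ge\alpha\).

  The rank of a set depends only on its formula and the type of its
  parameters. So there is an ordinal \(\alpha_0\) such that
  \(\rho(S)\ge\alpha_0\) implies \(\rho(S)\ge\alpha\) for all \(\alpha\).
  Suppose \(\rho(S_0)\ge\alpha_0\). We can then choose recursively sets
  \(S_{i+1}=S_i\cap D_{g_i}(u_i,v_i)\) of rank at least \(\alpha_0\), where
  \(u_i\sim_{M_i}v_i\), and \(M_{i+1}\) contains \(M_i\), \(u_i\) and
  \(v_i\). Let \(e\) lie in all the \(S_i\). For each \(i\), choose \(e_i\)
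  with \(v_ie\sim_{M_i}u_ie_i\). Then \(e_i\in[e]_{M_i}\), but
  \[
    g_i(e_i,u_i)=g_i(e,v_i)\ne g_i(e,u_i),
  \]
  so \(e_i\notin[e]_{M_{i+1}}\). This contradicts Lemma~\ref{lem:chain}. Thus
  the ranks are ordinals, and the last statement follows from the definition.
\end{proof}

\begin{defn}
  Let \(A\) be countable. Elements \(u,v\) are \emph{\(A\)-twins} if
  \(u\sim_Mv\) for some model \(M\supseteq A\).
\end{defn}

Different pairs of twins may come with unrelated models. The rank allows us
to treat them together. The use of invariant partial types in the next lemma
is suggested by the study of forking in~\cite{chernikov}.

\begin{lemma}\label{lem:avoid}
  Let \(\pi(\bar x)\) be a consistent partial type over \(\UU\), invariant
  under \(\Aut(\UU/A)\), where \(A\) is countable. Then \(\pi\) is consistent
  with the set of all equations \(g(x,u)=g(x,v)\), where \(x\) is a finite
  subtuple of \(\bar x\), \(g\) is a \(P\)-function, and \(u,v\) are
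  \(A\)-twins.
\end{lemma}
\begin{proof}
  We may assume that \(\pi\) is closed under consequences. If the lemma
  fails, then in some finite tuple of variables a set \(S\in\pi\) is covered
  by finitely many sets \(D_i=D_{g_i}(u_i,v_i)\), with \(u_i\sim_{M_i}v_i\)
  and \(A\subseteq M_i\). Shrinking \(S\), we may assume that its rank is
  minimal among the members of \(\pi\) in these variables.

  Apply Lemma~\ref{lem:heir} to \(M_i\) and a larger model over which \(S\)
  is defined. We get a conjugate \(S_i\) of \(S\) over \(M_i\), defined over a
  model \(M'_i\) with \(u_i\sim_{M'_i}v_i\). By invariance \(S_i\in\pi\), and
  by Proposition~\ref{prp:rank}, \(\rho(S_i\cap D_i)<\rho(S_i)=\rho(S)\). The
  set \(S\cap\bigcap_iS_i\) belongs to \(\pi\) and is covered by the sets
  \(S_i\cap D_i\). So it has smaller rank than \(S\), a contradiction.
\end{proof}

\begin{prop}\label{prp:nested}
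  Let \((A_i)_{i\in I}\) be an increasing family of countable sets, indexed
  by a countable linear order. For each \(i\), let \(W_i\) be a countable set
  of pairs of \(A_i\)-twins. There is an increasing family of models
  \(K_i\supseteq A_i\) such that \(u\sim_{K_i}v\) for all \((u,v)\in W_i\).
\end{prop}
\begin{proof}
  The requirements are first order, in a language with predicates for the
  \(K_i\) and constants for the given elements. By compactness and
  L\"owenheim--Skolem, we may assume that \(I=\{1,\dots,r\}\).

  We define consistent partial types \(\pi_i(\bar x_i)\) over \(\UU\), with
  \(\pi_i\) invariant over \(A_i\), starting from \(\pi_0=\emptyset\). Given
  \(\pi_{i-1}\), first add variables equal to the elements of \(A_i\). Then
  add countably many witnessing variables, with their Henkin axioms, so that
  the resulting tuple \(\bar x_i\supseteq\bar x_{i-1}\) must enumerate a
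  model. This type is consistent and invariant over \(A_i\). Let \(\pi_i\) be
  its union with the equations of Lemma~\ref{lem:avoid} for \(A_i\). It is
  consistent by that lemma, and it is again invariant.

  Only countably many formulas of \(\pi_r\) are needed to say that the
  \(\bar x_i\) enumerate models with the required properties. Realise them in
  \(\UU\).
\end{proof}

\subsection{The largest internal quotient}
The next statement is the main step.

\begin{prop}\label{prp:generic}
  For all elements \(b\) and \(z\), there is a model \(M\ni b\) such that
  \([z]_M\) is the set of all \(b\)-twins of \(z\). In particular, this set is
  definable.
\end{prop}
\begin{proof}
  Suppose not. Then for every model \(K\ni b\) there are a \(b\)-twin \(z'\)
  of \(z\), an element \(e\in K\) and a \(P\)-function \(g\) with
  \(g(e,z)\ne g(e,z')\).

  By a \emph{system of length \(\alpha\)} we mean a sequence
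  \((K_\beta,z_\beta,e_\beta,g_\beta)_{\beta<\alpha}\) of such quadruples in
  which
  \[
    K_\gamma\subseteq K_\beta\quad\text{and}\quad z\sim_{K_\gamma}z_\beta
    \qquad\text{whenever }\beta<\gamma<\alpha.
  \]
  A system of countable length \(\alpha\) can be prolonged, at the cost of
  enlarging its models. To see this, apply Proposition~\ref{prp:nested} to
  the reverse of the order \(\alpha+1\), with \(A_\gamma=K_\gamma\) for
  \(\gamma<\alpha\), with \(A_\alpha=\{b\}\), and with
  \(W_\gamma=\{(z,z_\beta):\beta<\gamma\}\). This gives enlarged models
  \(K_\gamma\) for \(\gamma<\alpha\), and a new model \(K_\alpha\) inside all
  of them, satisfying the displayed conditions. Our assumption, applied to
  \(K_\alpha\), provides \(z_\alpha\), \(e_\alpha\) and \(g_\alpha\).

  Repeat this step \(\w_1\) times. At countable limit stages, replace each
  \(K_\beta\) by the union of its successive enlargements; the conditions are
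  preserved, since they have finite character. The data \(z_\beta\),
  \(e_\beta\) and \(g_\beta\) never change. As the language is countable, one
  function \(g\) occurs as \(g_\beta\) infinitely often.

  Take finitely many of these occurrences, at a stage by which all of them
  have appeared, and list them in reverse order. For any \(r\), this gives
  models \(M_0\subseteq\dots\subseteq M_r\) and elements \(z_i,e_i\) for
  \(i<r\), such that
  \[
    z\sim_{M_i}z_i,\qquad e_i\in M_{i+1},\qquad g(e_i,z)\ne g(e_i,z_i).
  \]
  These conditions are first order in a language with predicates for the
  \(M_i\), and \(g\) does not depend on \(r\). By compactness, there is an
  infinite increasing chain of the same kind. Along it the classes of \(z\)
  decrease strictly, contradicting Lemma~\ref{lem:chain}.
\end{proof}

\begin{prop}\label{prp:quotient}
  Suppose that \(Z=[z]_b\) is defined over \(b\). Then being \(b\)-twins is a
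  \(b\)-definable equivalence relation \(R\) on \(Z\). The quotient \(Z/R\) is
  internal, and every \(b\)-definable map from \(Z\) onto an internal set
  factors through it. If \(Z\) has more than one element, so does \(Z/R\).
\end{prop}
\begin{proof}
  For \(y\in Z\), let \(X(y)\subseteq Z\) be the set of \(b\)-twins of \(y\).
  By Proposition~\ref{prp:generic}, \(X(z)=[z]_M\) for some model \(M\ni b\).
  This set is definable and invariant over \(bz\), so it is defined over
  \(bz\). All elements of \(Z\) have the same type over \(b\), so the same
  formula defines \(X(y)\) from \(by\). Thus \(R\) is \(b\)-definable. If
  \(y\in X(z)\), then \(y\) and \(z\) have the same type over \(M\), so
  \(X(y)=[y]_M=[z]_M=X(z)\). By conjugation, the same holds at every point of
  \(Z\). Hence \(R\) is an equivalence relation.

  Let \(c=y/R\), and suppose \(c'\sim_Mc\). Choose \(y'\) with
  \(y'c'\sim_Myc\). Then \(y\) and \(y'\) are \(b\)-twins, so
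  \(c'=y'/R=c\). Therefore \([c]_M=\{c\}\), and \(c\in\dcl(P\cup M)\). This
  shows that \(Z/R\) is internal.

  If \(h\) is \(b\)-definable and \(h(Z)\) is internal, then \(h(Z)\) has a
  chart defined over \(M\). So \(h\) is constant on \([z]_M\), and by
  conjugation on every \(R\)-class.

  Finally, suppose that \(R\) has one class, so that \(Z=[z]_M\). Since \(Z\)
  is defined over \(M\), it contains a point \(m\in M\). Then
  \(Z=[m]_M=\{m\}\).
\end{proof}

\begin{prop}\label{prp:ladder}
  Every element \(z\) has an analysis \(b_0,\dots,b_r\) with the following
  properties. The class \([z]_\emptyset\) is the fibre over \(b_0\) of a
  \(P\)-function. For \(1\le i\le r\), the class \([b_i]_{b_{i-1}}\) is
  internal and defined over \(b_{i-1}\).
\end{prop}
\begin{proof}
  By atomicity, \(Z_0=[z]_\emptyset\) is a fibre \(g^{-1}(b_0)\), and then
  \(Z_0=[z]_{b_0}\). Suppose that \(b_i\in\dcl(z)\) is given, and that
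  \(Z_i=[z]_{b_i}\) is defined over \(b_i\). Let \(R_i\) be the relation on
  \(Z_i\) given by Proposition~\ref{prp:quotient}, and put
  \(b_{i+1}=(b_i,z/R_i)\). Then \(Z_{i+1}=[z]_{b_{i+1}}\) is the
  \(R_i\)-class of \(z\), so it is defined over \(b_{i+1}\). Moreover,
  \([b_{i+1}]_{b_i}=\{b_i\}\times(Z_i/R_i)\) is internal and defined over
  \(b_i\).

  It remains to show that \(Z_r=\{z\}\) for some \(r\). Otherwise, by
  Proposition~\ref{prp:quotient}, the sets \(Z_i\) decrease strictly. Choose
  \(z_i\in Z_{i+1}\setminus Z_{i+2}\), so that \(z\) and \(z_i\) are
  \(b_i\)-twins. Proposition~\ref{prp:nested} gives an increasing chain of
  models \(K_i\ni b_0,\dots,b_i\) with \(z\sim_{K_i}z_i\). Then \(z_i\) lies
  in \([z]_{K_i}\), but not in \([z]_{K_{i+2}}\subseteq Z_{i+2}\). This
  contradicts Lemma~\ref{lem:chain}.
\end{proof}

No choices enter the sets \(Z_i\): at each step we divide by the largest
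internal quotient.

\subsection{The main theorem}
We can now put the parts together, and make the ladder uniform.

\begin{theorem}\label{thm:main}
  For a countable cover \(\tT^*\) of a theory \(\tT\), the following are
  equivalent.
  \begin{enumerate}
    \item \(\tT^*\) is relatively categorical up to \(\aleph_1\).
    \item \(\tT^*\) is tight.
    \item \(\tT^*\) is analysable, and its binding groups over \(\emptyset\)
      and over each countable model are definable.
  \end{enumerate}
  Suppose that these conditions hold, as they do when \(\tT^*\) is relatively
  categorical. Then for every sort \(S\) of \(\tT^*\) there are a groupoid
  tower \(\tT[\dG^1,\dots,\dG^r]\), an interpretation of it in \(\tT^*\) that
  is the identity on \(\tT\), and an injection of \(S\) into its top sort
  \(S_r\). The interpretation and the injection use no parameters.
\end{theorem}
\begin{proof}
  The equivalence of (1) and (2) is Proposition~\ref{prp:tight}. The
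  equivalence of (2) and (3) follows from Proposition~\ref{prp:ladder} and
  Lemma~\ref{lem:groups}.

  For the last part, fix \(z\in S\) with an analysis as in
  Proposition~\ref{prp:ladder}. Write \(b_i=h_i(z)\) with \(h_i\)
  \(\emptyset\)-definable, and \(Z=[z]_\emptyset=h_0^{-1}(b_0)\). We obtain a
  \(b_0\)-definable tower of surjections
  \[
    Z\cong h_r(Z)\to\dots\to h_1(Z)\to\{b_0\}.
  \]
  Fix \(i\), and write \(b=b_{i-1}\). The fibre of \(h_i(Z)\) over \(b\) is
  the internal set \(Y=[b_i]_b\). We equip it with an atlas, following the
  construction of the binding groupoid in~\cite[\S2]{GGII}.

  Let \(w\) be a chart on \(Y\). By atomicity, \([w]_b\) is a fibre of a
  \(b\)-definable function \(f\) into \(P\). Write \(C_o=f^{-1}(o)\). If \(o\)
  realises \(\tp(f(w)/b)\), then \(C_o\) is again a \(\sim_b\)-class of
  charts on \(Y\). Hence, by~\eqref{eq:charts}, any two such realisations
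  \(o,o'\) satisfy:
  \begin{itemize}
    \item \(C_o\) is non-empty, and its elements are distinct charts on \(Y\)
      with a common range \(V_o\);
    \item if \(w_1,w_2\in C_o\) and \(w_3\in C_{o'}\), then
      \(w_3w_1^{-1}w_2\in C_{o'}\).
  \end{itemize}
  By compactness, this holds for all \(o,o'\) in a \(b\)-definable set \(O\)
  containing \(f(w)\). Let \(\dG^i\) have object set \(O\), and put
  \[
    \dG^i(o,o')=\{w'w^{-1}:w\in C_o,\ w'\in C_{o'}\}.
  \]
  The two conditions show that \(\dG^i\) is a concrete groupoid, and that the
  sets \(C_o\) form a \(\dG^i\)-atlas on \(Y\).

  The morphisms of \(\dG^i\) are definable maps between subsets of \(P\). By
  stable embeddedness, \(\dG^i\) is therefore definable in \(\tT\) over
  \(\dcl(b)\cap P\). Every \(P\)-function is constant on \(Z\), so
  \(\dcl(z)\cap P\subseteq\dcl(b_0)\). Thus \(\dG^i\) is definable in \(\tT\)
  over \(b_0\). All points of \(h_{i-1}(Z)\) have the same type over \(b_0\),
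  so the same formulas give an atlas for this one groupoid on every fibre at
  level \(i\).

  The statement that our formulas define groupoids, atlases and a tower with
  top \(h_0^{-1}(p)\) is first order in \(p\). It therefore holds on an
  \(\emptyset\)-definable set \(S_0\ni b_0\). This interprets a groupoid tower
  whose top sort is \(h_0^{-1}(S_0)\), an \(\emptyset\)-definable subset of
  \(S\) containing \(z\). By compactness, finitely many such subsets cover
  \(S\). Make their towers equally long by adding trivial groupoids, and take
  the disjoint union. Sending each point of \(S\) to the first tower that
  contains it gives the required injection.
\end{proof}

\subsection{Consequences and examples}
The first consequence produces internality from a hypothesis that does not
mention any map to the base.

\begin{cor}
  Let \(\tT^*\) be relatively categorical up to \(\aleph_1\), and let
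  \(Z=[z]_\emptyset\). If the only equivalence relations on \(Z\) definable
  over \(P\) are the two trivial ones, then \(Z\) is internal.
\end{cor}
\begin{proof}
  Apply Proposition~\ref{prp:quotient}, with \(b\in P\) a parameter for \(Z\).
  The relation \(R\) must be equality.
\end{proof}

The second answers Pillay's question for a large class of base theories.

\begin{cor}\label{cor:dcc}
  Suppose that \(\tT\) has no infinite strictly descending chain of definable
  groups. For a countable cover \(\tT^*\), the following are equivalent.
  \begin{enumerate}
    \item \(\tT^*\) is relatively categorical.
    \item \(\tT^*\) is relatively categorical up to \(\aleph_1\).
    \item \(\tT^*\) is relatively categorical up to \(\aleph_0\), and
      analysable.
  \end{enumerate}
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:main}, it suffices to deduce (1) from (3). Let \(A\) be
  any small set. The group \(H(w/Ab)\) is the directed intersection of the
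  groups \(H(w/ab)\), for finite \(a\) from \(A\). These are definable by
  atomicity, so the intersection is one of them. By Lemma~\ref{lem:groups},
  all classes over \(A\) are definable. Hence every model \(M\) is atomic over
  every subset that contains \(P(M)\). If \(P(M)=P(M')\), a maximal partial
  elementary map from \(M\) to \(M'\) extending the identity of \(P(M)\) is
  therefore an isomorphism.
\end{proof}

We finish with two examples. In both, \(\tT\) is the theory of an
algebraically closed, non-trivially valued field \((F,v)\). We are given a
definable group \(H\), and a definable family of subgroups \(K_\gamma\),
indexed by the elements \(\gamma\ge0\) of the value group. Expand \(\tT\) by a
right \(H\)-torsor \(X\), and let \(\tT^*\) be the structure induced on the
sorts of \(\tT\) together with
\[
  S=\coprod_\gamma X/K_\gamma.
\]
After choosing a point of \(X\), the group \(H\) acts on the left by
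automorphisms over \(P\). The orbit of a tuple \((s_i)\) from \(S\) is
determined by the set of tuples \((\gamma_i,g_i)\) for which some \(x\in X\)
satisfies \(s_i=xg_iK_{\gamma_i}\) for all \(i\). This is a definable subset of
\(P\). So the orbits are exactly the classes, and the cover is atomic.

\begin{example}\label{ex:tree}
  Let \(H=SL_2(F)\), and let \(K_\gamma\) consist of the matrices \(k\) such
  that all entries of \(k-1\) have valuation at least \(\gamma\). Then
  \(X/K_0\) is a copy of the Bruhat--Tits tree.

  The cover has no Vaughtian pair. Indeed, let \(M\subseteq M'\) have the same
  \(\tT\)-part. Take \(s_0=xK_0\) in \(M\), and any \(s=xgK_\gamma\) in
  \(M'\). Let \(-\delta\) be the least valuation of an entry of \(g\). It
  depends only on \(s_0\) and \(s\), so it belongs to \(M\). Choose \(t\in M\)
  at level \(\gamma+2\delta\) above \(s_0\), and adjust \(x\) so that
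  \(t=xK_{\gamma+2\delta}\). Since
  \(g^{-1}K_{\gamma+2\delta}g\subseteq K_\gamma\), the stabiliser of \(t\)
  fixes \(s\). Thus \(s\) is definable over \(t\) and \(P(M')\), so
  \(s\in M\). It follows that the cover is co-analysable (\cite{hhm}), and has
  a unique model over each countable model of \(\tT\).

  However, it is not analysable. Let \(Y\) be an internal set defined over a
  point fixed by \(H\). The stabiliser of some finite tuple from \(S\) fixes
  \(Y\) pointwise, and this stabiliser contains some \(K_\gamma\). The kernel
  of the action on \(Y\) is thus a non-central normal subgroup of
  \(SL_2(F)\), so it is the whole group. By induction, every term of an
  analysis is fixed by \(H\). Hence no point of the tree has an analysis.

  By Theorem~\ref{thm:main}, some valued field of cardinality \(\aleph_1\)
  carries two non-isomorphic models of this cover.
\end{example}

\begin{example}
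  Let \(H=(F,+)\) and \(K_\gamma=\{a:v(a)\ge\gamma\}\). Each \(X/K_\gamma\) is
  internal, so the cover is analysable, as well as atomic. Let \(M\) be a
  countable model, and let \(z\in S\) have level above the value group of
  \(M\). Then \([z]_M\) is the intersection of the sets \(z+K_\gamma\) for
  \(\gamma\in M\), which is not definable. So the condition on binding groups
  over models cannot be removed from Theorem~\ref{thm:main}, nor the chain
  condition from Corollary~\ref{cor:dcc}. The resulting failure of
  categoricity is the phenomenon behind non-standard uniserial modules
  (\cite{uniserial}).
\end{example}

\subsection{Questions}

\subsubsection{Relations between the fibres}
Theorem~\ref{thm:main} describes the sorts of a relatively categorical cover.
For a single step of a ladder, the relations between different fibres are
recorded by a simplicial groupoid (\cite{wang}). When can they be recovered
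from a definable \(n\)-groupoid in the sense of~\cite{kamensky}?

\subsubsection{Stability over the base}
We used the definability of entire classes \([z]_M\). Is a cover without
Vaughtian pairs analysable under the weaker assumption that its models are
stable over the base, in the sense of~\cite{PS}?

\subsubsection{The number of models}
We showed that an atomic cover which is not analysable has two non-isomorphic
models, of cardinality at most \(\aleph_1\), over the same model of \(\tT\).
If it has no Vaughtian pair, must there be \(2^{\aleph_1}\) of them?

\begin{thebibliography}{99}
\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model theory}, 3rd ed.,
  North-Holland, 1990.
\bibitem{chernikov} A. Chernikov and I. Kaplan, \emph{Forking and dividing in
  \(NTP_2\) theories}, J. Symbolic Logic 77 (2012).
\bibitem{gaifman} H. Gaifman, \emph{Operations on relational structures,
  functors and classes I}, Proceedings of the Tarski Symposium, Amer. Math.
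  Soc., 1974.
\bibitem{hart} B. Hart and S. Shelah, \emph{Categoricity over \(P\) for first
  order \(T\) or categoricity for \(\varphi\in L_{\w_1\w}\) can stop at
  \(\aleph_k\) while holding for \(\aleph_0,\dots,\aleph_{k-1}\)}, Israel J.
  Math. 70 (1990).
\bibitem{HM} L. Haykazyan and R. Moosa, \emph{Functoriality and uniformity in
  Hrushovski's groupoid-cover correspondence}, Ann. Pure Appl. Logic 169
  (2018).
\bibitem{hhm} B. Herwig, E. Hrushovski and D. Macpherson, \emph{Interpretable
  groups, stably embedded sets, and Vaughtian pairs}, J. London Math. Soc. 68
  (2003).
\bibitem{higman} G. Higman and A. H. Stone, \emph{On inverse systems with
  trivial limits}, J. London Math. Soc. 29 (1954).
\bibitem{hodges} W. Hodges, \emph{Model theory}, Cambridge University Press,
  1993.
\bibitem{unidim} E. Hrushovski, \emph{Unidimensional theories are
  superstable}, Ann. Pure Appl. Logic 50 (1990).
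\bibitem{GGII} E. Hrushovski, \emph{Groupoids, imaginaries and internal
  covers}, Turkish J. Math. 36 (2012).
\bibitem{kamensky} M. Kamensky, \emph{Higher internal covers}, Model Theory 2
  (2023); arXiv:2210.02699.
\bibitem{keisler} H. J. Keisler, \emph{Model theory for infinitary logic},
  North-Holland, 1971.
\bibitem{mirabi} M. Mirabi and A. Pillay, \emph{Relative stability, relative
  categoricity and internal covers}, arXiv:2607.23314.
\bibitem{pillay} A. Pillay, \emph{\(\aleph_0\)-categoricity over a
  predicate}, Notre Dame J. Formal Logic 24 (1983).
\bibitem{remarks} A. Pillay, \emph{Remarks on relative categoricity},
  arXiv:2602.05866.
\bibitem{PS} A. Pillay and S. Shelah, \emph{Classification theory over a
  predicate I}, Notre Dame J. Formal Logic 26 (1985).
\bibitem{shelah} S. Shelah, \emph{Classification over a predicate II}, in:
  Around classification theory of models, Lecture Notes in Math. 1182,
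  Springer, 1986.
\bibitem{uniserial} S. Shelah, \emph{Nonstandard uniserial module over a
  uniserial domain exists}, in: Around classification theory of models,
  Lecture Notes in Math. 1182, Springer, 1986.
\bibitem{SU} S. Shelah and A. Usvyatsov, \emph{Classification over a
  predicate -- the general case. Part I -- structure theory},
  arXiv:1910.10811.
\bibitem{wang} P. Wang, \emph{Extending Hrushovski's groupoid-cover
  correspondence using simplicial groupoids}, Ann. Pure Appl. Logic 172
  (2021).
\bibitem{zilber} B. Zil'ber, \emph{Uncountably categorical theories}, Transl.
  Math. Monogr. 117, Amer. Math. Soc., 1993.
\end{thebibliography}

\end{document}
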